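\documentclass[twoside,a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\RAN}{2\text{-}\mathsf{RAN}}
\newcommand{\RRT}{\mathsf{RRT}^2_2}
\newcommand{\WWKL}{2\text{-}\mathsf{WWKL}(1/2)}
\newcommand{\WPHP}{\Sigma_2\text{-}\mathrm{WPHP}}
\newcommand{\FO}{\operatorname{FO}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\cf}{\subseteq_{\mathrm{cf}}}

\title[First-Order Strength of $2$-Randomness]{First-Order Strength of $2$-Randomness and of The Rainbow Ramsey Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\RAN$ assert that there is a $2$-random real relative to every set, and let $\RRT$ be the rainbow Ramsey theorem for pairs.
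We prove that the first-order part of $\RCA+\RAN$ is axiomatized over $I\Sigma_1$ by a strict hierarchy of extension axioms for incompressible strings.
Hence it is not finitely axiomatizable.
The first-order part of $\RCA+\RRT$ is strictly weaker, and is not finitely axiomatizable either.
\end{abstract}

\maketitle

\section{Introduction}

Let $\RCA$ denote the base system of reverse mathematics, whose main axioms are $\Delta^0_1$-comprehension and $\Sigma^0_1$-induction.
For a principle $\mathsf P$, write $\FO(\mathsf P)$ for the set of first-order sentences provable in $\RCA+\mathsf P$.
This theory often turns out to be a familiar fragment of Peano arithmetic.
For example, by recent theorems of Hwang and of Patey, it is $B\Sigma_2$ for both Ramsey's theorem for pairs and the pigeonhole principle for trees (see \cite{Patey}).

Let $\RAN$ state that for every $X$ there is a real that is $2$-random relative to $X$.
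Let $\RRT$ state that every coloring of pairs which uses each color at most twice has an infinite \emph{rainbow}, a set on whose pairs the coloring is injective.
Csima and Mileti \cite{CM} showed how to compute rainbows from $2$-random reals.
Conidis and Slaman \cite{CS} proved in $\RCA$ that $\RAN$ implies $\RRT$, and that $\RRT$ implies the scheme $C\Sigma_2$, which forbids $\Sigma_2$ injections of the universe into a bounded set.
They also showed that both principles are conservative over $B\Sigma_2$.
The problem of identifying $\FO(\RAN)$ and $\FO(\RRT)$ goes back to their paper.

Slaman (unpublished) showed that $\RAN$ does not imply $B\Sigma_2$.
Belanger, Chong, Wang, Wong and Yang \cite{BCWWY} improved this using the principle $\WWKL$, which gives a path through each $\Delta^0_2$ tree of measure at least $1/2$.
They proved that it implies $\RAN$ and that its first-order part is $I\Sigma_1+\WPHP$, where $\WPHP$ forbids $\Sigma_2$ injections from $2x$ into $x$ for $x\geq1$.
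Identifying a theory with its set of consequences, the known bounds are therefore
\begin{equation}\label{eq:chain}
 I\Sigma_1+C\Sigma_2\subseteq\FO(\RRT)\subseteq\FO(\RAN)\subseteq I\Sigma_1+\WPHP.
\end{equation}

In this paper we determine $\FO(\RAN)$.
Consider the game in which one player names lengths and the other must keep extending a string to those lengths, leaving it incompressible relative to $\emptyset'$ up to a constant fixed in advance.
Let $\rho_n$ say that the second player can survive $n$ rounds.
Theorem \ref{thm:ran} shows that $\FO(\RAN)$ is $I\Sigma_1$ together with all the $\rho_n$, and that no finite set of axioms suffices.
For $\FO(\RRT)$ we do not obtain an axiomatization, but Theorem \ref{thm:rrt} shows that there is no finite one.

Over $I\Sigma_1$, an induction, bounding, cardinality or pigeonhole scheme for $\Sigma_k$-formulas is equivalent to a single sentence.
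So no such scheme captures either theory.
We also deduce that all three inclusions in \eqref{eq:chain} are strict, and that $\RAN$ does not imply $\WWKL$ (Corollary \ref{cor:chain}).

Our strategy is adapted from Chong, Wang and Yang \cite{CWY}, who build on Ko{\l}odziejczyk and Yokoyama \cite{KY}.
To prove a conservation theorem for trees, they show that largeness persists under thinning, by a Ku\v cera--G\'acs density argument and by passing colors back from the leaves.
They then use a nonstandard degree of $\omega^d$-largeness to meet infinitely many requirements.
Their thinning converges to an initial segment of a model.
Ours converges to a cofinal extension, and we also run it with a finite degree of largeness, so that only finitely many axioms survive.
Section \ref{s:persistence} builds these models, and Section \ref{s:conservation} derives the main results.
Coded ultrapowers were used to study weak pigeonhole principles in \cite{BCWWY}.
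Bushy trees are a standard tool in computability theory \cite{KM}.

We close this section with notation and standard facts (see \cite{HP,Kaye}).
Finite sets and strings are identified with their codes, and a set is \emph{$M$-finite} if it has a code in $M$.
We write $2^\ell$ also for the set of strings of length $\ell$, and $\exp^h$ for the $h$-th iterate of $x\mapsto2^x$.
A finite set $D$ of strings \emph{covers} any sequence with an initial segment in $D$, and $\mu(D)$ is the measure of the set of reals it covers.

A \emph{stack} is a list of nonempty finite sets, each lying entirely below the next.
Following Ketonen and Solovay \cite{KS}, a nonempty finite set is \emph{$\omega^0$-large}, and $X$ is \emph{$\omega^{d+1}$-large} if $X\setminus\{\min X\}$ contains a stack of $\min X$ many $\omega^d$-large sets.
A finite set that is not $\omega^d$-large is \emph{$d$-small}.

\begin{fact}\label{f:large}
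The following are provable in $\RCA$.
\begin{enumerate}
\item[(i)] $\omega^d$-largeness passes to supersets, and to images under increasing maps $f$ with $f(x)\leq x$.
\item[(ii)] If $X$ is the union of a stack of $k$ many $d$-small sets and $\min X>k$, then $X$ is $(d+1)$-small.
\item[(iii)] Suppose $X$ is $\omega^{2d}$-large, $\min X\geq3$, and $4^x<y$ for all $x<y$ in $X$. Then every coloring of $X$ with $\min X$ colors has an $\omega^d$-large color class.
\item[(iv)] (For each standard $m$.) Every infinite set has an $\omega^m$-large initial segment.
\end{enumerate}
\end{fact}

Part (i) is an induction on $d$.
For (ii), each member of a stack of $\omega^d$-large subsets would have to cross one of the $k-1$ boundaries.
For (iii) and (iv) see \cite[\S2]{LPY}.

Fix a universal $\Pi_1$-formula $\psi(q,w)$.
Let $J(q)$ be the first coordinate of the least $w$ with $\psi(q,w)$, if there is one.
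Let $J_s(q)$ be the first coordinate of the least $w<s$ for which $\psi(q,w)$ has no counterexample below $s$, if there is one.

\begin{fact}\label{f:J}
Let $M\models I\Sigma_1$.
\begin{enumerate}
\item[(i)] If $J(q)$ is defined, then $J_s(q)=J(q)$ for all large $s$.
\item[(ii)] Every parameter-free $\Sigma_2$ partial function is $x\mapsto J(\langle e,x\rangle)$ for some standard $e$.
\item[(iii)] The elements $\Sigma_2$-definable from a given set of parameters form a $\Sigma_2$-elementary substructure satisfying $I\Sigma_1$.
\end{enumerate}
\end{fact}

Applying (iii) to a model of $\mathrm{PA}+\neg\mathrm{Con}(\mathrm{PA})$, fix a countable nonstandard $K_0\models I\Sigma_1$ in which every element is $J(q)$ for some standard $q$.

Write $K\cf M$ if $K\models I\Sigma_1$ and $M$ is a cofinal $\Delta_0$-elementary extension of $K$.
Then $M\models I\Sigma_1$ and the extension is $\Sigma_2$-elementary, because the bounds provided in $K$ by strong $\Sigma_1$-collection remain valid in $M$.
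In particular, $J$ and all primitive recursive notions are absolute.
A $K$-finite set is interpreted in $M$ through its code.

Let $W(\sigma)$ be the set of $x\leq|\sigma|$ such that machine $x$ with oracle $\sigma$ halts within $|\sigma|$ steps.
Put $W^A(\sigma)=W((A\uh|\sigma|)\oplus\sigma)$.
Call $A\subseteq M$ \emph{inductive} if $(M,A)$ satisfies $\Sigma_1$-induction.
The sets computable from such an $A$ form a model of $\RCA$.

\begin{fact}\label{f:ind}
Let $K\models I\Sigma_1$ and $A\subseteq K$.
\begin{enumerate}
\item[(i)] $A$ is inductive if and only if every $A\uh\ell$ is $K$-finite and, for each $b$, the set $W(A\uh\ell)\cap[0,b)$ is eventually constant in $\ell$.
\item[(ii)] If $A$ is inductive and $K\cf M$, then the strings $A\uh\ell$ determine an inductive subset of $M$, also denoted $A$.
\item[(iii)] Let $A$ be inductive, $b\in K$, and $\delta>0$ a rational of $K$. For all large $\ell$ and all $\ell'\geq\ell$, the proportion of $\sigma\in2^{\ell'}$ with $W^A(\sigma)\cap[0,b)\neq W^A(\sigma\uh\ell)\cap[0,b)$ is less than $\delta$.
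\end{enumerate}
\end{fact}

Part (i) restates strong collection and implies (ii).
For (iii), the mean $m(\ell)$ of $|W^A(\sigma)\cap[0,b)|$ over $\sigma\in2^\ell$ is nondecreasing and at most $b$.
So $\lfloor m(\ell)/\delta\rfloor$ attains a maximum by $\Sigma_1$-induction.

\section{Persistence and two key constructions}\label{s:persistence}

This section proves the two independence theorems needed later.
We first define the sentences involved.

\begin{definition}
A string is \emph{$c$-compressible} if, for some $q$, it is covered by the finite set of strings $J(q)$ and $\mu(J(q))\leq2^{-c-q-1}$.
Let $G_0(c,\sigma)$ say that $\sigma$ is not $c$-compressible, and put
\[
 G_{n+1}(c,\sigma):\quad\forall\ell\geq|\sigma|\ \exists\tau\in2^\ell\,(\sigma\preceq\tau\wedge G_n(c,\tau)).
\]
Let $\rho_n$ be the sentence $\exists c\,G_n(c,\emptyset)$.
\end{definition}

Note that $G_{n+1}(c,\sigma)$ implies $G_n(c,\sigma)$, and that $G_n(c,\sigma)$ remains true when $c$ is increased.

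\begin{definition}\label{d:theta}
A set $Y$ is \emph{immune} if $|J(q)|\leq2q+1$ whenever $J(q)\subseteq Y$.
Put $E(v)=\exp^v(v)$.
The sentence $\theta_m$ says that for every $x$ there are a finite immune set $Y$ and numbers $x<v_0<\dots<v_k$ such that $\{v_1,\dots,v_k\}$ is $\omega^m$-large, and for each $i<k$ there is a $w$ with
\[
 |Y\cap[0,w]|\geq E(v_i)\quad\text{and}\quad E(w)\leq v_{i+1}.
\]
\end{definition}

For $Z=\{u_0<\dots<u_{m-1}\}$, a \emph{$Z$-word} is a sequence $r$ of length $m$ with $r(i)<2^{u_i}$ for all $i$.
A set of $Z$-words is \emph{$k$-bushy} if it contains all leaves of some nonempty tree in which every node of length $i<m$ has at least $u_i^k$ immediate successors.

\begin{definition}\label{d:tower}
A \emph{tower} in $M$ consists of structures $M^0\cf M^1\cf\dots\cf M$ indexed by the standard numbers, elements $a,d\in M^0$, and sets $Q_j$ of pairs $(Z,r)$, where $Z\in M^j$ and $r\in M^{j+1}$ is a $Z$-word, such that:
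\begin{enumerate}
\item[(T1)] $(\emptyset,\emptyset)\in Q_j$.
\item[(T2)] If $(Z,r)\in Q_j$, then every $M^j$-finite set of $Z$-words containing $r$ is $3$-bushy.
\item[(T3)] Let $(Z,r)\in Q_j$, and let $Z$ be an initial segment of a $d$-small $M^j$-finite set $Z'\subseteq[a,\infty)$. If an $M^j$-finite set $S$ contains at least $1/a$ of the $Z'$-words extending $r$, then $(Z',r')\in Q_j$ for some $r'\in S$ extending $r$.
\end{enumerate}
\end{definition}

The two theorems are the following.

\begin{theorem}\label{thm:hierarchy}
For every standard $n$, $I\Sigma_1+\rho_n+\neg\rho_{n+1}$ has a model.
\end{theorem}

\begin{theorem}\label{thm:tower}
For every standard $n$, some model of $I\Sigma_1+\neg\theta_{2n}$ has a tower with $d=n$ and $a$ nonstandard.
\end{theorem}

Both proofs use a limit of coded ultrapowers.
Let $K\models I\Sigma_1$ be countable, and let $\Omega_0\leftarrow\Omega_1\leftarrow\cdots$ be nonempty $K$-finite sets linked by $K$-finite maps.
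Functions on $\Omega_s$ are pulled back to later stages.
Suppose that every $K$-finite two-valued function on any $\Omega_s$ eventually becomes constant.
The \emph{limit} $M$ consists of the $K$-finite functions on the sets $\Omega_s$, modulo eventual equality.
A $\Delta_0$-formula holds in $M$ exactly when it holds pointwise from some stage on; this follows by induction, using least witnesses.
Each $K$-finite function is bounded, so $K\cf M$, and the same criterion holds for primitive recursive relations.

The first thinning operation compresses one random variable while nearly preserving the distributions of several others.

\begin{lemma}[$I\Sigma_1$]\label{l:thin}
Let $V_1,\dots,V_m$ be functions on a nonempty finite set $\Omega$ with the uniform probability, where $m\geq1$.
Let $g:\Omega\to2^\lambda$ and $c\leq\lambda$.
There is an $\Omega'\subseteq\Omega$ with $\Pr[\Omega']\geq2^{-c}/(4m)$ and
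\[
 \Pr[V_i=v\mid\Omega']\leq16m\Pr[V_i=v]\quad\text{for all }i,v,
\]
such that one of the following holds:
\begin{enumerate}
\item[(i)] for some $i$, $g$ takes at most $2^c$ values on each fiber of $V_i\uh\Omega'$;
\item[(ii)] $\mu(g[\Omega'])\leq2^{-c}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\epsilon=2^{-c}$, and let $H_i$ be the set of $x\in\Omega$ with
\[
 \Pr[g=g(x)\mid V_i=V_i(x)]\geq\epsilon.
\]
If $\Pr[H_i]\geq1/(2m)$ for some $i$, then $\Omega'=H_i$ works, with (i).
Otherwise $\Omega_*=\Omega\setminus\bigcup_iH_i$ has probability at least $1/2$.

Choose $D\subseteq2^\lambda$ uniformly among the sets of size $\epsilon2^\lambda$.
Let $\Omega'$ consist of those $x\in\Omega_*$ such that $g(x)\in D$ and
\[
 p_i(x):=\Pr[g\in D\mid V_i=V_i(x)]\leq4m\epsilon\quad\text{for all }i.
\]
Fix $x\in\Omega_*$ and condition on $g(x)\in D$.
The value $g(x)$ contributes less than $\epsilon$ to $p_i(x)$, and every other value lies in $D$ with probability at most $\epsilon$.
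So $p_i(x)$ has expectation at most $2\epsilon$, and exceeds $4m\epsilon$ with probability at most $1/(2m)$.
Removing the conditioning, $x\in\Omega'$ with probability at least $\epsilon/2$.

Hence some $D$ gives $\Pr[\Omega']\geq\epsilon/4$.
By definition, $\Omega'$ contains a proportion at most $4m\epsilon$ of each fiber of each $V_i$.
The required inequality and (ii) follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hierarchy}]
A \emph{node} is an increasing sequence $t$ of at most $n$ positive elements of $K_0$.
Let $\ell(t)$ be its last entry, with $\ell(\emptyset)=0$.
We build a limit $M$ over $K_0$.
At each stage we have:
\begin{itemize}
\item a $K_0$-finite set $\Omega$;
\item a standard finite set $F$ of nodes, closed under initial segments;
\item functions $r_t:\Omega\to2^{\ell(t)}$ for $t\in F$, with $r_{t'}\preceq r_t$ when $t'\preceq t$;
\item a standard finite list of \emph{registered} functions $\sigma:\Omega\to2^{4\nu^2}$, each with a nonstandard $\nu=\nu(\sigma)$ and a fixed set $F(\sigma)\subseteq F$.
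\end{itemize}
Say that $t$ is \emph{far from} $\sigma$ if every $t'\preceq t$ in $F(\sigma)$ has $\ell(t')\leq2\nu(\sigma)^2$.
We maintain, for some standard $k$ depending on the stage, all $t\in F$ and all strings $x,y$,
\begin{align}
 \Pr[r_t=y]&\leq2^{k-\ell(t)},\label{eq:I1}\\
 \Pr[\sigma=x\wedge r_t=y]&\leq2^{k\nu(\sigma)-\nu(\sigma)^2-\ell(t)}\quad\text{if $t$ is far from $\sigma$}.\label{eq:I2}
\end{align}
Both conditions survive restriction to a set of probability at least $1/2$.
Start with a one-point space and $F=\{\emptyset\}$.
There are four kinds of task.

(a) \emph{Add an immediate successor $t$ of $t'\in F$.}
Replace $\Omega$ by $\Omega\times2^{\ell(t)-\ell(t')}$, and let $r_t$ be $r_{t'}$ followed by the new coordinate.
If $t$ is far from $\sigma$ then so is $t'$, so both conditions pass from $t'$ to $t$.

(b) \emph{Make a two-valued function constant.}
Keep a largest fiber.

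(c) \emph{Treat $\sigma:\Omega\to2^{4\nu^2}$, where $\nu$ is nonstandard.}
The set
\[
 D=\{x:\Pr[\sigma=x]>2^{-3\nu^2}\}
\]
has $\mu(D)\leq2^{-\nu^2}$.
If $\Pr[\sigma\in D]\geq1/2$, restrict to this event.
Otherwise restrict to its complement, and register $\sigma$ with $F(\sigma)=F$.
Each value of $\sigma$ now has probability at most $2^{1-3\nu^2}$, and each $t\in F$ far from $\sigma$ has $\ell(t)\leq2\nu^2$.
This gives \eqref{eq:I2}.

(d) \emph{Treat a pair $(g,c)$, where $g:\Omega\to2^\lambda$ and $c\leq\lambda$ is nonstandard.}
For $t\in F$, let $V_t$ list $r_t$ and all registered $\sigma$ with $\nu(\sigma)\leq c$.
Restrict to the set given by Lemma \ref{l:thin}.
The probabilities in \eqref{eq:I1}, and those in \eqref{eq:I2} with $\nu(\sigma)\leq c$, grow by at most the standard factor $16|F|$.
Those with $\nu(\sigma)>c$ grow by a factor at most $4|F|2^c\leq2^{2\nu(\sigma)}$.
So both conditions persist.
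The registered strings listed in $V_t$ have total length at most a standard multiple of $c^2$.
Hence in case (i) of the lemma there is a $t\in F$ such that, from now on,
\begin{equation}\label{eq:list}
 g\text{ takes at most }2^{c^3}\text{ values on each fiber of }r_t.
\end{equation}

Carry out each of the countably many tasks once, and let $M$ be the limit.

We check that $M\models\rho_n$.
Fix a nonstandard $c\in K_0$, and put
\begin{equation}\label{eq:D}
 D_{c,s}=\bigcup\{J_s(q):q<s,\ \mu(J_s(q))\leq2^{-c-q-1}\}.
\end{equation}
Then $\mu(D_{c,s})\leq2^{-c}$.
By cofinality, a $c$-compressible string of $M$ is covered by $D_{c,s}$ for some $s\in K_0$.
By \eqref{eq:I1}, a $K_0$-finite set covering $r_t$ has measure at least $2^{-k}$ for some standard $k$.
So no initial segment of any $r_t$ is $c$-compressible.
A node with fewer than $n$ entries has successors with arbitrarily large last entry.
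Induction on $j\leq n$ now gives $G_j(c,\sigma)$ whenever $\sigma\preceq r_t$ and $t$ has at most $n-j$ entries.
In particular $\rho_n$ holds.

Suppose that $M\models G_{n+1}(c_0,\emptyset)$.
Choose $c\in K_0$ with $c-c_0$ positive and nonstandard.
Every $K_0$-finite set is $J(q)$ for a standard $q$.
So if such a set has measure at most $2^{-c}$, it covers only $c_0$-compressible strings.

Put $\nu_1=c^2$.
Successively choose $\sigma_1\prec\dots\prec\sigma_{n+1}$ in $M$ with $|\sigma_j|=4\nu_j^2$ and $G_{n+1-j}(c_0,\sigma_j)$, fixing a representing function for each.
Since $\sigma_j$ is not $c_0$-compressible, task (c) registered it.
Having chosen $\sigma_j$, take $\nu_{j+1}>\nu_j$ in $K_0$ with $\ell(t')\leq2\nu_{j+1}^2$ for all $t'\in F(\sigma_j)$.

Task (d) for $(\sigma_{n+1},c)$ cannot have ended in case (ii).
So \eqref{eq:list} holds for $g=\sigma_{n+1}$ and some node $t$.
At a late enough stage it holds, with the same $t$, for every $\sigma_j$.
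If $t$ were far from $\sigma_j$, summing \eqref{eq:I2} would give
\[
 1\leq2^{c^3+k\nu_j-\nu_j^2},
\]
which is false as $\nu_j\geq c^2$.
Thus, for each $j\leq n+1$, some $t_j\preceq t$ satisfies $2\nu_j^2<\ell(t_j)\leq2\nu_{j+1}^2$.
So $t$ has $n+1$ distinct nonempty initial segments, a contradiction.
\end{proof}

We turn to Theorem \ref{thm:tower}.
Fix a standard $n$ and a nonstandard $a\in K_0$.
A set of $Z$-words is \emph{big} if it is $k$-bushy for all standard $k$.
The second thinning operation makes small values of a function depend only on early entries of a word.

\begin{lemma}\label{l:bushy}
Work in a model $N$ with $K_0\cf N$.
Let $S$ be a set of $Z$-words, where $Z=\{u_0<\dots<u_{m-1}\}\subseteq[a,\infty)$.
\begin{enumerate}
\item[(i)] If $S$ contains at least $1/a$ of all $Z$-words, then $S$ is big.
\item[(ii)] Suppose $S$ is big and $g$ assigns a finite set to each $Z$-word. There are a big $S'\subseteq S$ and finite sets $g_\sigma$ such that, for $r\in S'$, we have $g_r=g(r)$, and $g(r)$ agrees with $g_{r\uh i}$ below $\lfloor\log_2u_i\rfloor$ for all $i<m$.
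\end{enumerate}
\end{lemma}

\begin{proof}
(i). Fix a standard $k$, and call a node good if the part of $S$ above it is $k$-bushy.
A node of length $i<m$ that is not good has fewer than $u_i^k$ good successors.
If the root is not good, a random word therefore passes through a good node with probability at most $\sum_iu_i^k2^{-u_i}<1/a$.
But all members of $S$ are good.

(ii). By overspill, $S$ is $(k+1)$-bushy for some nonstandard $k$.
Take a witnessing tree, put $g_r=g(r)$ at its leaves, and work back to the root.
At a node $\sigma$ of length $i$, the labels of the successors have at most $u_i$ different restrictions to $[0,\lfloor\log_2u_i\rfloor)$.
Let $g_\sigma$ be a most frequent restriction, and discard the successors that disagree with it.
The surviving leaves form a $k$-bushy set $S'$.
\end{proof}

The next notion expresses that a set acquires information beyond $K_0$ only at a few scales.

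\begin{definition}
Let $K_0\cf N$.
An $N$-finite set $Y$ is \emph{tame} if there are a standard $h$, $n$-small sets $Z_1,\dots,Z_h\in N$, and a $K_0$-finite sequence $(H_p)$ of finite sets with the following property.
Whenever $2\leq v\leq w$ and $(v,\exp^h(w)]$ misses every $Z_j$,
\[
 Y\cap[0,w]=H_p\cap[0,w]\quad\text{for some }p<\exp^h(v).
\]
\end{definition}

Here $H_p=\emptyset$ beyond the length of the sequence.
For fixed witnesses the property is $\Pi_1$, so tameness persists in cofinal extensions.
Every $K_0$-finite set is tame.

\begin{lemma}\label{l:extend}
Suppose that $K_0\cf N$, $N$ is countable, and every $N$-finite set is tame.
Let $Z\subseteq[a,\infty)$ be $n$-small and let $S$ be a big set of $Z$-words, both $N$-finite.
Then there are $N'$ with $N\cf N'$ and $r\in S$ in $N'$, such that every $N$-finite set of $Z$-words containing $r$ is big and every $N'$-finite set is tame.
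\end{lemma}

\begin{proof}
Starting from $S$, build a decreasing sequence of big sets by applying Lemma \ref{l:bushy}(ii) to each $N$-finite $g$ in turn.
Functions with values $\emptyset$ and $\{0\}$ become constant, so there is a limit $N'$.
Let $r$ be the class of the identity function.
An $N$-finite set containing $r$ includes a term of the sequence, and so is big.

Any $N'$-finite set has the form $Y=g(r)$.
The set $G=\{\langle\sigma,y\rangle:y\in g_\sigma\}$ is $N$-finite.
Let $h$, $Z_1,\dots,Z_h$ and $(H_p)$ witness its tameness.
Put $H'_{\langle p,\sigma\rangle}=\{y:\langle\sigma,y\rangle\in H_p\}$.

Suppose that $2\leq v\leq w$ in $N'$ and that $(v,\exp^{h+4}(w)]$ misses $Z$ and every $Z_j$.
Let $i=|Z\cap[0,v]|$ and $\sigma=r\uh i$.
Either $i=|Z|$ or $u_i>\exp^{h+4}(w)$, so $Y$ agrees with $g_\sigma$ on $[0,w]$.
With the usual coding, $\sigma<\exp^3(v)$, and $\langle\sigma,y\rangle\leq\exp^4(w)$ for $y\leq w$.
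By tameness, $G$ agrees on $[0,\exp^4(w)]$ with some $H_p$, where $p<\exp^h(v)$.
Hence $Y$ agrees with $H'_{\langle p,\sigma\rangle}$ on $[0,w]$, and $\langle p,\sigma\rangle<\exp^{h+4}(v)$.
So $Y$ is tame, using $h+4$ and the list $Z_1,\dots,Z_h,Z$ padded with empty sets.
\end{proof}

\begin{lemma}\label{l:tame}
If $K_0\cf M$ and every $M$-finite set is tame, then $\theta_{2n}$ fails in $M$.
\end{lemma}

\begin{proof}
Suppose that $Y$ and $v_0<\dots<v_k$ are as in Definition \ref{d:theta}, with $m=2n$ and $v_0$ nonstandard.
Let $h$, $Z_1,\dots,Z_h$ and $(H_p)$ witness that $Y$ is tame.

Some interval $(v_i,v_{i+1}]$ misses every $Z_j$.
Otherwise, color $v_{i+1}$ by the least $j$ such that $Z_j$ meets that interval.
By Fact \ref{f:large}(iii) some color class is $\omega^n$-large.
By Fact \ref{f:large}(i) so is the corresponding $Z_j$, which is impossible.

Put $v=v_i$, and take $w$ as in Definition \ref{d:theta}.
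Then $Y$ agrees on $[0,w]$ with some $H_p$, where $p<\exp^h(v)$, and has at least $E(v)$ elements there.
So the first $\exp^{h+1}(v)$ elements of $H_p$ form a subset $D$ of $Y$.
The sequence $(H_p)$ is $\Sigma_2$-definable without parameters.
Hence $D=J(q)$ for $q=\langle e,\langle p,v\rangle\rangle$ with $e$ standard.
As $2q+1<\exp^{h+1}(v)$, the set $Y$ is not immune.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tower}]
Put $M^0=K_0$.
Suppose that $M^j$ is countable and all its finite sets are tame.
For $Z\in M^j$, call a $Z$-word in an extension of $M^j$ \emph{generic} if every $M^j$-finite set of $Z$-words containing it is big.

Suppose that $M^j\cf N$, where $N$ is countable and all its finite sets are tame.
Let $r\in N$ be a generic $Z$-word, and let $Z'$ and $S$ be as in (T3) with $d=n$.
The section $\{s:r^\frown s\in S\}$ is a big set of $(Z'\setminus Z)$-words, by Lemma \ref{l:bushy}(i).
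Apply Lemma \ref{l:extend} to it, obtaining $N'$ and a word $s$.

The word $r^\frown s$ is generic.
Indeed, let an $M^j$-finite set $S^*$ contain it, and let $k$ be standard.
The section of $S^*$ above $r$ is $N$-finite and contains $s$, so it is $k$-bushy.
The $Z$-words above which $S^*$ is $k$-bushy thus form an $M^j$-finite set containing $r$.
This set is $k$-bushy, and therefore so is $S^*$.

Repeat this step countably often, treating every triple $(r,Z',S)$ that arises, and let $M^{j+1}$ be the union.
Let $Q_j$ consist of the pairs $(Z,r)$ with $r\in M^{j+1}$ a generic $Z$-word.
This gives a tower in $M=\bigcup_jM^j$.
All $M$-finite sets are tame, so Lemma \ref{l:tame} applies.
\end{proof}

\section{First-order conservation}\label{s:conservation}

We formalize $\RAN$ with $\Sigma^0_2$ classes, as in \cite{ADR,BCWWY}.
A \emph{test} is a sequence of binary trees $T_{c,t}$ such that $T_{c,t}\subseteq T_{c,t+1}$ and the class $[T_{c,t}]$ of paths has measure at most $2^{-c}$.
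A real $Y$ \emph{passes} it if $\exists c\,\forall t\,(Y\notin[T_{c,t}])$.
Then $\RAN$ says that for every $X$, some $Y$ passes all $X$-computable tests.

The next lemma shows that a single sequence which is random over a cofinal substructure yields a whole model of $\RAN$.

\begin{lemma}\label{l:expand}
Let $K\cf M$ and $a\in K$.
Suppose that $R\subseteq M$ has $M$-finite initial segments and is covered by no $K$-finite set of measure at most $2^{-a}$.
Then $M$ expands to a model of $\RCA+\RAN$.
\end{lemma}

\begin{proof}
For $b\in K$, apply Fact \ref{f:ind}(iii) in $K$ with $A=\emptyset$ and $\delta=2^{-a}$.
None of the exceptional sets covers $R$, so $W^\emptyset(R\uh\ell)\cap[0,b)$ is eventually constant.
By cofinality and Fact \ref{f:ind}(i), $R$ is inductive in $M$.

Let $R_i=\{x:\langle i,x\rangle\in R\}$.
Let $\mathcal S$ consist of the sets computable in $M$ from $R_0\oplus\dots\oplus R_{k-1}$ for some standard $k$.
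Then $(M,\mathcal S)\models\RCA$.
It suffices to show that $R_k$ passes every test $(T_{c,t})$ computable from the first $k$ columns.

Choose $b\in K$ above an index for the test, and put $c=a+b+1$.
Fix $t\in K$.
Choose $\ell\in K$ with $\mu(T_{c,t}\cap2^\ell)\leq2^{1-c}$.
Choose $s\in K$ so large that $R\uh s$ determines $R_k\uh\ell$ and suffices to compute $T_{c,t}\cap2^\ell$ in $s$ steps.

Let $D$ be the set of $\sigma\in2^s$ with the following property.
Some machine of index less than $b$, run for $s$ steps on input $(c,t,\ell)$ with the first $k$ columns of $\sigma$ as oracle, outputs a subset of $2^\ell$ which has measure at most $2^{1-c}$ and contains the first $\ell$ bits of column $k$ of $\sigma$.
Then $D$ is $K$-finite and $\mu(D)\leq b2^{1-c}\leq2^{-a}$.
So $R\uh s\notin D$, whence $R_k\notin[T_{c,t}]$.
The trees increase with $t$, so this holds for all $t\in M$.
\end{proof}

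\begin{theorem}\label{thm:ran}
$\FO(\RAN)$ is axiomatized by $I\Sigma_1+\{\rho_n:n\geq0\}$.
It is not finitely axiomatizable.
\end{theorem}

\begin{proof}
First argue in $\RCA+\RAN$.
With $D_{c,s}$ as in \eqref{eq:D}, let $T_{c,t}$ consist of the strings $\sigma$ covered by $D_{c,s}$ for every $s$ with $t\leq s\leq|\sigma|$.
Strings in $D_{c,s}$ have length at most $s$, so this is a test.
Let $Y$ pass it at level $c$.
By Fact \ref{f:J}(i), no initial segment of $Y$ is $c$-compressible.
These initial segments witness each $\rho_n$.

Conversely, let $M$ be a countable recursively saturated model of $I\Sigma_1$ and all the $\rho_n$.
It is enough to show that $M\models\FO(\RAN)$.
If $M\models B\Sigma_2$, this follows from \eqref{eq:chain}, since $B\Sigma_2$ implies $\WPHP$.

Otherwise there are a nonstandard $b$ and a $\Pi_1$-formula $\varphi(x,y)$, with parameters below $b$, such that the least witnesses $y$ for the numbers $x<b$ are cofinal in $M$.
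Let $K$ consist of the elements $\Sigma_2$-definable from parameters below $b$.
By Fact \ref{f:J}, $K\cf M$, and every element of $K$ is $J(q)$ for some $q<2^b$.

By recursive saturation there is a $c$ with $G_n(c,\emptyset)$ for all standard $n$.
Call $\sigma$ \emph{persistent} if $G_n(c,\sigma)$ holds for all standard $n$.
Again by recursive saturation, a persistent string has persistent extensions of every greater length.
As $M$ is countable, there is a chain of persistent strings with lengths cofinal in $M$.
Let $R$ be its union.

Choose $a\in K$ above $c+2^b+1$.
A $K$-finite set of measure at most $2^{-a}$ is some $J(q)$ of measure at most $2^{-c-q-1}$, so it does not cover $R$.
By Lemma \ref{l:expand}, $M\models\FO(\RAN)$.

Finally, a finite axiomatization would follow from $I\Sigma_1+\rho_n$ for some $n$, contrary to Theorem \ref{thm:hierarchy}.
\end{proof}

We next relate the sentences $\theta_m$ to the two principles.
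Part (i) below uses the usual diagonalization against rainbows (cf.\ \cite{CM,CS}).

\begin{lemma}\label{l:theta}
For each standard $m$, the sentence $\theta_m$ is provable in
\begin{enumerate}
\item[(i)] $\RCA+\RRT$;
\item[(ii)] $I\Sigma_1+\rho_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). At stage $s$, consider each $q<s$ in turn.
If $J_s(q)$ is a subset of $[0,s)$ with at least $2q+2$ elements, take its two least elements $x<y$ not yet used at this stage, and put $f(x,s)=f(y,s)=\langle x,s\rangle$.
For unused $x<s$ put $f(x,s)=\langle x,s\rangle$.
Each color occurs at most twice.
By Fact \ref{f:J}(i), an infinite rainbow $H$ for $f$ is immune.

Given $x$, let $v_0=x+3$.
Let $v_{i+1}=E(w)$ for the least $w$ with $|H\cap[0,w]|\geq E(v_i)$.
By Fact \ref{f:large}(iv), some $\{v_1,\dots,v_k\}$ is $\omega^m$-large.
Take $Y=H\cap[0,v_k]$.

(ii). Let $c$ witness $\rho_1$; we may increase it.
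Cut a string $\sigma$ into consecutive blocks of lengths $2^c,2^{c+1},\dots$.
Let $y_i$ be the number whose binary expansion is $1$ followed by block $i$, and let $Y_\sigma$ be the set of these numbers.

Suppose that $J(q)\subseteq Y_\sigma$ has at least $2q+2$ elements.
Then $\max J(q)=y_i$ for some $i\geq q$.
The strings with $i+1$ blocks whose last block spells this number form a set of measure $2^{-2^{c+i}}$ covering $\sigma$.
This set is $J(q')$ for $q'=\langle e,\langle c,q\rangle\rangle$, where $e$ is a fixed standard number.
Once $c$ exceeds a standard constant, $2^{c+q}\geq c+q'+1$ for all $q$, so $\sigma$ is $c$-compressible.

Thus $\rho_1$ gives arbitrarily large finite immune sets whose $i$-th element is below $2^{2^{c+i}+1}$.
Put $v_0=x+3$, $w_i=2^{2^{c+E(v_i)}+1}$ and $v_{i+1}=E(w_i)$.
Choose $k$ with $\{v_1,\dots,v_k\}$ $\omega^m$-large, and then such an immune set with $E(v_k)$ elements.
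\end{proof}

A tower of nonstandard degree has enough largeness to solve every instance of $\RRT$.

\begin{lemma}\label{l:rrt}
If a countable model $M$ has a tower with $a$ and $d$ nonstandard, then $M$ expands to a model of $\RCA+\RRT$.
\end{lemma}

\begin{proof}
Fix a sequence $b_0<b_1<\cdots$ cofinal in $M^0$, hence in $M$.

\emph{Step 1. There is an unbounded inductive $X\subseteq M^0\cap[a,\infty)$ whose bounded initial segments are $d$-small.}

Call $\tau\succeq\sigma$ an \emph{$e$-extension} if the positions of the new $1$'s form an $e$-small set.
Let $\sigma_0=0^a$.
Given $\sigma_k$, obtain $\tau_0$ by appending $b_k+3$ zeros and then a $1$.
Consider chains $\tau_0\prec\dots\prec\tau_j$ in $M^0$ in which each step is a $(d-k-1)$-extension and adds an element below $b_k$ to $W$.
Necessarily $j\leq b_k$, so by $I\Sigma_1$ there is a longest such chain.
Let $\sigma_{k+1}$ be its last term, and put $X=\bigcup_k\sigma_k$.

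For $k\leq k'$, the string $\sigma_{k'}$ is a $(d-k)$-extension of $\sigma_k$.
This follows by downward induction on $k$ from Fact \ref{f:large}(ii): the new $1$'s lie above $b_k+2$ and form a stack of at most $b_k+2$ many $(d-k-1)$-small sets.
The case $k=0$ gives $d$-smallness.
Also, by maximality of the chain, no element below $b_k$ enters $W$ after $\sigma_{k+1}$.
So $X$ is inductive.

Write $X=\{u_0<u_1<\cdots\}$.
From now on, a \emph{word of length $\ell$} is a $\{u_i:i<\ell\}$-word, and we omit its first coordinate in $Q_j$.
A word is read as a binary string by writing entry $i$ with $u_i$ bits.

\emph{Step 2. Let $A\subseteq M^j$ be inductive and compute $X$. There is a chain of words in $Q_j$, with cofinal lengths, whose union $R$ makes $A\oplus R$ inductive in $M^{j+1}$.}

We keep conditional measure bounded away from $1$, as in Ku\v cera--G\'acs coding.
Choose $0=\ell_{-1}<\ell_0<\ell_1<\cdots$ in $M^j$ with $\ell_k\geq b_k$, as follows.
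Call a word $r$ of length at least $\ell_k$ \emph{$k$-late} if
\[
 W^A(r)\cap[0,b_k)\neq W^A(r\uh\ell_k)\cap[0,b_k).
\]
By Fact \ref{f:ind}(iii), we can take $\ell_k$ so large that, at every length, the proportion of $k$-late words is less than $2^{-k-2}$ divided by the number of words of length $\ell_{k-1}$.

Let $S_{-1}=\{\emptyset\}$.
Let $S_k$ consist of the words $\sigma$ of length $\ell_k$ such that, at every length $\ell\geq\ell_k$, a proportion at most $1-2^{-k-1}$ of the extensions of $\sigma$ are $i$-late for some $i\leq k$.
Since $A$ is inductive, $S_k$ is $M^j$-finite, and a single length witnesses the exclusion of all words outside it.

Let $\sigma\in S_{k-1}$, and let $p$ be the proportion of its extensions of length $\ell_k$ that lie in $S_k$.
Counting late extensions of $\sigma$ at that single length gives
\[
 (1-p)(1-2^{-k-1})\leq1-2^{-k}+2^{-k-2}.
\]
So $p\geq2^{-k-2}\geq1/a$.
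This fact about $S_{k-1}$ and $S_k$ remains true in $M^{j+1}$.
By (T1) and (T3) there are $r_0\prec r_1\prec\cdots$ in $Q_j$ with $r_k\in S_k$.
No member of $S_k$ is $i$-late for $i\leq k$, in $M^j$ and hence in $M^{j+1}$.
By Fact \ref{f:ind}(i), $R=\bigcup_kr_k$ is as required.

\emph{Step 3. Rainbows.}

Put $A_0=X$ and $A_{j+1}=A_j\oplus R_j$, where $R_j$ comes from Step 2 applied to $A_j$.
By Fact \ref{f:ind}(ii), each $A_j$ is inductive in $M$.
Let $\mathcal S$ consist of the sets computable in $M$ from some $A_j$.
Then $(M,\mathcal S)\models\RCA$.

Let $f$ be an instance of $\RRT$ computed from $A_j$ with an index below $b\in M^j$.
Following \cite{CM}, we use the entries of $R_j$ to select the elements of a rainbow.
Put $F_\sigma=\emptyset$ for words of length at most $b$.
For $|\sigma|\geq b$, list in increasing order the $y$ above $F_\sigma$ for which $F_\sigma\cup\{y\}$ is a rainbow.
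Let $F_{\sigma^\frown x}$ be $F_\sigma$ together with entry $x$ of this list, if it exists.
By $\Sigma_1$-induction, it suffices to show that if $F=F_{R_j\uh i}$ is defined, then so is $F_{R_j\uh(i+1)}$.
The union of these sets is then an infinite rainbow in $\mathcal S$.

Take any $s\in M^j$ above $F$.
Choose $t\in M^j$ such that $f$ on the pairs from $[0,s]$ is computed in $t$ steps from $A_j\uh t$.
Each index below $b$ yields, under the same bound, at most one coloring $f'$ of these pairs.
Consider those $f'$ that use each color at most twice, and define $F'_\sigma$ from $f'$, searching only below $s$.

Call $\sigma^\frown x$ \emph{bad} if $|\sigma|\geq b$ and, for one of these $f'$, the new element $y$ of $F'_{\sigma^\frown x}$ satisfies $f'(y,s)=f'(z,s)$ for some $z\in F'_\sigma$.
Each pair $(f',z)$ accounts for at most one $x$.
So $\sigma$ has at most $b|\sigma|\leq u_{|\sigma|}^2$ bad successors.
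Hence, for each length in $M^j$, the words of that length with a bad initial segment form an $M^j$-finite set that is not $3$-bushy.
By (T2), no initial segment of $R_j$ is bad.
Thus the colors $f(z,s)$, for $z\in F$, are distinct.

This holds for unboundedly many $s$.
At most $|F|^2$ of them repeat a color already used on a pair from $F$.
So $F\cup\{s\}$ is a rainbow for unboundedly many $s$, and $F_{R_j\uh(i+1)}$ is defined.
\end{proof}

\begin{theorem}\label{thm:rrt}
No sentence in $\FO(\RRT)$ implies all the $\theta_m$ over $I\Sigma_1$.
In particular, $\FO(\RRT)$ is not finitely axiomatizable.
\end{theorem}

\begin{proof}
Suppose that $I\Sigma_1+\chi$ proves every $\theta_m$.
Then $\chi$ fails in each model given by Theorem \ref{thm:tower}.
With constants for $a,d$ and predicates for the $M^j$ and $Q_j$, Definition \ref{d:tower} is a first-order theory.
By compactness, some countable model of $\neg\chi$ has a tower with $a$ and $d$ nonstandard.
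By Lemma \ref{l:rrt}, $\chi\notin\FO(\RRT)$.
The last assertion follows by Lemma \ref{l:theta}(i).
\end{proof}

\begin{corollary}\label{cor:chain}
All inclusions in \eqref{eq:chain} are strict.
In particular, $\RCA+\RAN$ proves neither $\WPHP$ nor $\WWKL$.
\end{corollary}

\begin{proof}
The two outer theories are finitely axiomatizable, and the two inner ones are not.
The sentence $\rho_1$ lies in $\FO(\RAN)$.
By Lemma \ref{l:theta}(ii) and Theorem \ref{thm:rrt}, it does not lie in $\FO(\RRT)$.
Finally, $\WWKL$ implies $\WPHP$ by \cite{BCWWY}.
\end{proof}

Two questions remain.
\begin{enumerate}
\item Does $\FO(\RRT)$ have a combinatorial axiomatization comparable to that in Theorem \ref{thm:ran}?
\item Can $\FO(\RAN)$ be axiomatized by sentences of bounded quantifier complexity?
\end{enumerate}

\end{document}
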